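\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{{\rm Ric}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\title[Einstein pseudo-metrics on a 7-dimensional nilmanifold]{A short construction of non Ricci-flat Einstein pseudo-metrics on a 7-dimensional nilmanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 53C25, 22E25.}
\keywords{Indefinite Einstein metrics, nilpotent Lie algebras, nilmanifolds, convexity.}

\begin{document}

\begin{abstract}
Fern\'andez, Freibert and S\'anchez found, by computer algebra, an Einstein pseudo-metric with nonzero scalar curvature on a nilpotent Lie algebra of dimension 7. We give a proof of their theorem which needs no computer and in which no nonlinear system has to be solved. Letting four structure constants depend on the metric makes the Ricci tensor diagonal, and an Einstein pseudo-metric is then obtained at the minimum of an explicit convex function. This pseudo-metric has signature $(5,2)$. The same formula for the Ricci tensor also gives the original signature $(3,4)$ in a few lines.
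\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A pseudo-Riemannian metric $g$ is {\em Einstein} if
\begin{equation}\label{eq:Einstein}
\Ric(g)=\lambda\, g
\end{equation}
with $\lambda\in\R$, and its scalar curvature is then nonzero exactly when $\lambda\neq0$. For a left-invariant metric on a Lie group, \eqref{eq:Einstein} is an algebraic condition on a nondegenerate symmetric bilinear form on the Lie algebra. We call such a form a {\em pseudo-metric}, and we say that it has signature $(r,s)$ if it has $r$ positive and $s$ negative directions.

By a theorem of Milnor \cite{M}, equation \eqref{eq:Einstein} has no positive definite solution on a non-Abelian nilpotent Lie algebra. Conti and Rossi \cite{CR1} found indefinite solutions with $\lambda\neq0$ on a nilpotent Lie algebra of dimension 8. They also showed that there are none in dimension at most 6, and none in dimension 7 if the Lie algebra has a so-called nice basis. This left one case open \cite{CR1,CR2}:
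\begin{center}
{\em Can \eqref{eq:Einstein} hold with $\lambda\neq0$ on a 7-dimensional nilpotent Lie algebra?}
\end{center}

Fern\'andez, Freibert and S\'anchez \cite[Theorem 2.2]{FFS} proved that it can, on the Lie algebra $\frg$ given in \eqref{eq:Lie} below. Theirs is the only proof that we know of. Their pseudo-metric, of signature $(3,4)$, was found by solving 21 equations in 28 unknowns with {\em Mathematica}. Its entries are fractions with denominators of up to 18 digits, and the computation of its Ricci tensor is not displayed.

In this paper we prove their theorem by hand, in two steps. First we describe a seven-parameter family of pseudo-metrics on $\frg$ for which the off-diagonal Einstein equations hold identically (Lemma \ref{lem:Ricci}). The diagonal equations are linear in eleven monomials in the parameters. Then we show that it suffices to solve these {\em linear} equations with the correct signs, ignoring the relations among the monomials. Such a solution, which we give in integers of absolute value at most 10, defines a function whose minimum is an Einstein pseudo-metric (Theorem \ref{th:main}). This pseudo-metric has signature $(5,2)$, so it is not the one in \cite{FFS}. In section \ref{sec:34} we obtain signature $(3,4)$ as well, by a direct substitution in Lemma \ref{lem:Ricci}. No result of \cite{FFS} is used, and we do not discuss the results on $\mathrm{G}_2^*$-structures in that paper.

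Several ingredients come from earlier work. The pattern of brackets in \eqref{eq:frame} is that of the orthogonal frame in \cite{FFS}, with four of its constants turned into parameters, and the example in section \ref{sec:34} is the one of \cite{FFS} in other variables. Writing a diagonal Ricci tensor as a combination of vectors attached to the structure constants is standard; see Payne \cite{P} and, for indefinite metrics, Conti and Rossi \cite{CR3}. The minimization is modelled on Nikolayevsky's criterion for Riemannian nilsolitons with a nice basis \cite[Theorem 3]{N}, and the same mechanism underlies Birch's theorem in statistics \cite{B}. Conti and Rossi point out in \cite[Section 2]{CR3} that the convexity needed for this criterion is lost in indefinite signature, because the terms of the scalar curvature have different signs. The new point here is the choice \eqref{eq:pq} of structure constants. It cancels the off-diagonal Ricci curvature, and it also replaces four monomials by their reciprocals, which allows convexity to be used again.

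\section{An Einstein pseudo-metric on the Lie algebra $\frg$}\label{sec:main}

The aim of this section is to solve \eqref{eq:Einstein}, with $\lambda=\frac12$, on the nilpotent Lie algebra
\begin{equation}\label{eq:Lie}
\frg=(0,0,e^{12},e^{13},e^{14},e^{15}+e^{23},e^{16}+e^{23}+e^{24}).
\end{equation}
The entries of this list are the differentials $de^1,\dots,de^7$ of a coframe, and $e^{ij}=e^i\wedge e^j$. If $e_1,\dots,e_7$ are the negatives of the dual vectors, the nonzero brackets are, up to skew-symmetry,
\begin{equation}\label{eq:brackets}
[e_1,e_k]=e_{k+1}\quad(2\le k\le6),\qquad [e_2,e_3]=e_6+e_7,\qquad [e_2,e_4]=e_7 .
\end{equation}

We begin with a family of frames of $\frg$.

\begin{lemma}\label{lem:frame}
Let $p_3,p_4,p_5,q$ be real numbers whose sum is not zero. Then $\frg$ has a frame $\{f_1,\dots,f_7\}$ whose brackets are
\begin{equation}\label{eq:frame}
\begin{gathered}
{}[f_1,f_2]=f_3,\qquad [f_1,f_k]=f_{k+1}+p_kf_{k+2}\quad(k=3,4,5),\\
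[f_1,f_6]=f_7,\qquad [f_2,f_3]=f_6-qf_7,\qquad [f_2,f_4]=f_7,
\end{gathered}
\end{equation}
the other $[f_i,f_j]$ with $i<j$ being zero.
\end{lemma}

\begin{proof}
Define a skew-symmetric bracket on $\R^7$ by \eqref{eq:frame}, and put $t=-(p_3+p_4+p_5+q)$. Set $e_1=tf_1$, $e_2=t^3f_2$ and $e_{k+1}=[e_1,e_k]$ for $2\le k\le6$. Then
\begin{gather*}
e_3=t^4f_3,\qquad e_4=t^5(f_4+p_3f_5),\qquad e_5=t^6\bigl(f_5+(p_3+p_4)f_6+p_3p_5f_7\bigr),\\
e_6=t^7\bigl(f_6+(p_3+p_4+p_5)f_7\bigr),\qquad e_7=t^8f_7 .
\end{gather*}
These vectors form a basis because $t\neq0$. Their only further nonzero brackets are $[e_2,e_3]=t^7(f_6-qf_7)=e_6+e_7$ and $[e_2,e_4]=t^8f_7=e_7$. So \eqref{eq:frame} is the Lie bracket \eqref{eq:brackets} written in another basis.
\end{proof}

The only result that we need from the literature is the usual formula for the Ricci tensor, which we state in an orthogonal frame.

\begin{proposition}[{\cite[Proposition 2.1]{CR1}}]\label{pro:Ricci}
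Let $g$ be a pseudo-metric on a nilpotent Lie algebra, let $\{f_i\}$ be an orthogonal frame, and put $g_i=g(f_i,f_i)$. Then $2\,\Ric(g)(f_k,f_l)=S_{kl}-T_{kl}$, where
\[
S_{kl}=\sum_{i<j}\frac{g([f_i,f_j],f_k)\,g([f_i,f_j],f_l)}{g_ig_j},\qquad
T_{kl}=\sum_i\frac{g([f_i,f_k],[f_i,f_l])}{g_i}.
\]
\end{proposition}

Now let $g_1,\dots,g_7$ be nonzero real numbers, and choose the structure constants
\begin{equation}\label{eq:pq}
p_k=\frac{g_1g_k}{g_{k+2}}\quad(k=3,4,5),\qquad q=\frac{g_2g_3}{g_7}.
\end{equation}
Whenever $p_3+p_4+p_5+q\neq0$, we take the frame of Lemma \ref{lem:frame} and define the {\em associated pseudo-metric} on $\frg$ to be $g=\diag(g_1,\dots,g_7)$ in that frame. We also put
\begin{equation}\label{eq:xy}
x_k=\frac{g_{k+1}}{g_1g_k}\quad(2\le k\le6),\qquad y_k=\frac{g_{k+3}}{g_2g_k}\quad(k=3,4),
\end{equation}
and we collect the eleven monomials in the vector
\[
m=(x_2,x_3,x_4,x_5,x_6;\ y_3,y_4;\ p_3,p_4,p_5;\ q).
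\]
This vector determines the $g_i$, since
\begin{equation}\label{eq:inverse}
g_1=\frac1{p_3x_3x_4},\qquad g_2=q\,g_1^4\,x_3x_4x_5x_6,\qquad g_{k+1}=g_1x_kg_k\quad(2\le k\le 6).
\end{equation}

\begin{lemma}\label{lem:Ricci}
In the frame $\{f_1,\dots,f_7\}$, the associated pseudo-metric satisfies $2\,\Ric(g)=\diag(R_1g_1,\dots,R_7g_7)$, where $R(m)=(R_1,\dots,R_7)$ is the linear function of $m$ given by
\begin{equation}\label{eq:R}
\begin{aligned}
R_1&=-(x_2+x_3+x_4+x_5+x_6+p_3+p_4+p_5),\\
R_2&=-(x_2+y_3+y_4+q),\\
R_3&=x_2-x_3-y_3-p_3-q,\\
R_4&=x_3-x_4-y_4-p_4,\\
R_5&=x_4-x_5+p_3-p_5,\\
R_6&=x_5-x_6+y_3+p_4,\\
R_7&=x_6+y_4+p_5+q.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We apply Proposition \ref{pro:Ricci}, first with $k<l$. A bracket contributes to $S_{kl}$ only if it contains both $f_k$ and $f_l$. The brackets with two terms are $[f_1,f_j]$ for $j=3,4,5$, and $[f_2,f_3]$. By \eqref{eq:pq}, they contribute
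\[
\frac{p_j\,g_{j+1}g_{j+2}}{g_1g_j}=g_{j+1}\ \text{ to } S_{j+1,j+2},\qquad
-\frac{q\,g_6g_7}{g_2g_3}=-g_6\ \text{ to } S_{67}.
\]
A pair $[f_i,f_k]$, $[f_i,f_l]$ contributes to $T_{kl}$ only if some frame vector occurs in both brackets. By \eqref{eq:frame}, these pairs are $[f_1,f_j]$, $[f_1,f_{j+1}]$ for $j=3,4,5$, and $[f_2,f_3]$, $[f_2,f_4]$. They contribute
\[
\frac{p_j\,g_{j+2}}{g_1}=g_j\ \text{ to } T_{j,j+1},\qquad
-\frac{q\,g_7}{g_2}=-g_3\ \text{ to } T_{34}.
\]
Thus the only entries to be considered are
\[
\begin{array}{c|cccc}
(k,l)&(3,4)&(4,5)&(5,6)&(6,7)\\ \hline
S_{kl}&0&g_4&g_5&g_6-g_6\\
T_{kl}&g_3-g_3&g_4&g_5&0
\end{array}
\]
and $\Ric(g)$ is diagonal.

On the diagonal, a term $af_k$ of a bracket $[f_i,f_j]$, with $i<j$, contributes $a^2g_k/(g_ig_j)$ to each of $S_{kk}/g_k$, $T_{ii}/g_i$ and $T_{jj}/g_j$. For the seven leading terms in \eqref{eq:frame}, which have $a=1$, these numbers are the monomials \eqref{eq:xy}. For the other four terms they are $p_k^2/p_k=p_k$ and $q^2/q=q$. Adding up the contributions gives \eqref{eq:R}.
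\end{proof}

\begin{theorem}\label{th:main}
The Lie algebra $\frg$ given by \eqref{eq:Lie} carries an Einstein pseudo-metric whose scalar curvature is not zero. More precisely, there is a pseudo-metric $g$ of signature $(5,2)$ on $\frg$ with $\Ric(g)=\frac12\,g$.
\end{theorem}

\begin{proof}
Let $(g_1,\dots,g_7)$ range over the open orthant with signs
\[
(+,+,+,-,+,-,+).
\]
There $x_2,p_3,p_4,p_5,q$ are positive and the other six monomials are negative. In particular $p_3+p_4+p_5+q\neq0$, so the associated pseudo-metric is always defined. By Lemma \ref{lem:Ricci}, we have to find a point of the orthant where $R(m)=(1,\dots,1)$.

Substitution in \eqref{eq:R} shows that the vector
\[
c=(5,-7,-10,-9,-7;\ -6,-7;\ 10,9,8;\ 7),
\]
whose entries have the same signs as those of $m$, satisfies $R(c)=(1,\dots,1)$. Consider on the orthant the function
\[
\Phi=\sum_{I=1}^{11}\bigl(|m_I|-|c_I|\log|m_I|\bigr).
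\]
Each summand is bounded below, and tends to $+\infty$ when $|m_I|$ tends to $0$ or to $\infty$. Hence, on a sublevel set of $\Phi$, all the $|m_I|$ are bounded away from $0$ and $\infty$. By \eqref{eq:inverse}, so are the $|g_i|$. Therefore the sublevel sets are compact, and $\Phi$ attains a minimum.

Write $R(m)=\sum_I m_I\alpha_I$ with $\alpha_I\in\R^7$. If $m_I$ comes from the term in $f_k$ of $[f_i,f_j]$, then $\alpha_I$ has entry $1$ in place $k$, entry $-1$ in places $i$ and $j$, and zeros elsewhere. In the coordinates $u_i=\log|g_i|$, formulas \eqref{eq:pq} and \eqref{eq:xy} give
\[
\log|m_I|=\sigma_I\langle\alpha_I,u\rangle,
\]
where $\sigma_I=1$ for the $x_k$ and $y_k$, and $\sigma_I=-1$ for the $p_k$ and $q$. So at the minimum
\[
0=\nabla_u\Phi=\sum_I\sigma_I\bigl(|m_I|-|c_I|\bigr)\alpha_I .
\]
For every monomial except $x_2$, the sign $\sigma_I$ is opposite to the common sign of $m_I$ and $c_I$, and the coefficient of $\alpha_I$ is $-(m_I-c_I)$. For $x_2$ the coefficient is $x_2-5$. The equation therefore reads
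\begin{equation}\label{eq:critical}
R(m)-(1,\dots,1)=2(x_2-5)\,(-1,-1,1,0,0,0,0).
\end{equation}
By \eqref{eq:R} we have $R_3+\dots+R_7=x_2$. Adding the last five components of \eqref{eq:critical}, we get $x_2-5=2(x_2-5)$. Hence $x_2=5$, and $R(m)=(1,\dots,1)$. The associated pseudo-metric has $\Ric(g)=\frac12\,g$ and scalar curvature $\frac72$.
\end{proof}

\begin{remark}\label{rem:nilmfd}
The structure constants in \eqref{eq:brackets} are integers, so by Malcev's criterion \cite{Mal} the simply connected Lie group $G$ with Lie algebra $\frg$ contains a cocompact lattice $\Gamma$. Every Einstein pseudo-metric on $\frg$ thus induces an Einstein metric, with the same signature and the same constant $\lambda$, on the compact nilmanifold $\Gamma\backslash G$.
\end{remark}

\section{The signature $(3,4)$}\label{sec:34}

Here we show that the family of section \ref{sec:main} also contains an Einstein pseudo-metric with the signature obtained in \cite{FFS}. The argument does not use Theorem \ref{th:main}.

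\begin{proposition}\label{pro:34}
There is a pseudo-metric $g$ of signature $(3,4)$ on $\frg$ with $\Ric(g)=\frac12\,g$.
\end{proposition}

\begin{proof}
Substitution in \eqref{eq:R} shows that the vector
\begin{equation}\label{eq:m34}
\bigl(5,-46,-\tfrac{25}3,72,-\tfrac{23}3;\ -48,-8;\ 48,-\tfrac{92}3,-\tfrac{100}3;\ 50\bigr)
\end{equation}
is mapped by $R$ to $(1,\dots,1)$. Define $g_1,\dots,g_7$ by inserting its entries in \eqref{eq:inverse}. Then $g_1=1/18400$, the signs of the $g_i$ are $(+,-,-,+,-,-,+)$, and the monomials $x_2,\dots,x_6,q$ take the values listed in \eqref{eq:m34}. The other five monomials are determined by the identities
\[
p_3x_3x_4=p_4x_4x_5=p_5x_5x_6=q\,y_3x_6=q\,y_4x_3=\frac1{g_1},
\]
which follow from \eqref{eq:pq} and \eqref{eq:xy}. They also take the listed values, because
\[
48\cdot46\cdot\tfrac{25}3=\tfrac{92}3\cdot\tfrac{25}3\cdot72=\tfrac{100}3\cdot72\cdot\tfrac{23}3
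=50\cdot48\cdot\tfrac{23}3=50\cdot8\cdot46=18400 .
\]
Finally, $p_3+p_4+p_5+q=34\neq0$. So the associated pseudo-metric is defined, and $\Ric(g)=\frac12\,g$ by Lemma \ref{lem:Ricci}.
\end{proof}

\begin{remark}
Up to scale, the pseudo-metric of Proposition \ref{pro:34} is the one discovered in \cite{FFS}. In the frame $\{tf_1,t^3f_2,t^4f_3,\dots,t^8f_7\}$ with $t=-34$, the coefficients $p_3,p_4,p_5,-q$ become the constants $-\frac{24}{17},\frac{46}{51},\frac{50}{51},\frac{25}{17}$ of that paper.
\end{remark}

\end{document}
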